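\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem*{cl}{Corollary}

\newcommand{\gt}{\mathfrak}
\newcommand{\fk}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Complete families of commuting functions]{A short proof of the Vinberg--Yakimova theorem\\ on complete families of commuting functions}
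\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson algebra, coisotropic action, argument shift method, Elashvili's conjecture}
\subjclass[2020]{17B63, 17B08, 53D17}

\begin{abstract}
Let $\gt g$ be a finite-dimensional Lie algebra over a field of characteristic zero. Vinberg and Yakimova proved that every prime Poisson quotient $\cP$ of $\cS(\gt g)$ contains $\trdeg\cP-\frac12\rk\cP$ algebraically independent commuting elements. They deduced that coisotropic Hamiltonian actions admit complete families of Noether integrals. Their argument relies on Elashvili's conjecture, which was established using the classification of nilpotent orbits and computer calculations. We give a short proof that does not use the conjecture. Its main step shows that a certain rational function of one variable has no poles and vanishes at infinity. Elashvili's conjecture follows as a corollary.
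\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns Poisson-commutative subalgebras of Poisson algebras generated by a finite-dimensional Lie algebra. We work over an arbitrary field $\fk$ of characteristic zero. Associative algebras are commutative and have a unit. We first recall the terminology of \cite{VY}.

Let $\cP$ be a Poisson algebra that is a domain of finite transcendence degree. The derivations $\ad(\varphi)=\{\varphi,\,\cdot\,\}$ with $\varphi\in\cP$ span a vector space $V(\cP)$ over $\Quot\cP$. Its dimension is the \emph{rank} $\rk\cP$, and it carries the symplectic form $\omega(\ad(\varphi),\ad(\psi))=\{\varphi,\psi\}$. One calls $\cP$ \emph{symplectic} if $\rk\cP=\trdeg\cP$.

\begin{df}
Let $\cP$ be symplectic. A \emph{Hamiltonian action} on $\cP$ is given by a finite-dimensional Lie subalgebra $\gt q\subset\cP$ acting locally finitely on $\cP$. Write $\cP(\gt q)$ for the subalgebra generated by $\gt q$. The action is \emph{coisotropic} if the span of $\ad(\cP(\gt q))$ in $V(\cP)$ contains its own $\omega$-orthogonal complement.
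\end{df}

Our aim is a simple proof of the main result of Vinberg and Yakimova \cite{VY}.

\begin{thm}\label{main}
If a Hamiltonian action of $\gt q$ on a symplectic algebra $\cP$ is coisotropic, then $\cP(\gt q)$ has a Poisson-commutative subalgebra of transcendence degree $\frac12\rk\cP$.
\end{thm}

As in \cite{VY}, it is deduced from a statement about quotients of the symmetric algebra $\cS(\gt g)$ with its Kirillov--Kostant bracket. Set
$$
l(\cP):=\trdeg\cP-\tfrac12\rk\cP .
$$
A \emph{complete family} in $\cP$ consists of $l(\cP)$ algebraically independent elements whose pairwise brackets are zero.

\begin{thm}\label{main2}
For every finite-dimensional Lie algebra $\gt g$ and every prime Poisson ideal $I\lhd\cS(\gt g)$, the algebra $\cS(\gt g)/I$ contains a complete family.
\end{thm}

If $\gt g=\Lie G$, then $G$-invariant ideals are Poisson, so this covers \cite[Theorem~2]{VY}.

The case $I=0$ is the Mishchenko--Fomenko conjecture. Sadetov \cite{Sad} settled it by an inductive reduction to semisimple Lie algebras; see also Bolsinov's account \cite{B2}. For semisimple $\gt g$, one uses the argument shift method \cite{MF}. Identify $\cS(\gt g)$ with $\fk[\gt g]$ by means of the Killing form. Given $a\in\gt g$, let $\cF_a\subset\cS(\gt g)$ be generated by the coefficients of the powers of $\lambda$ in the functions $z\mapsto f(z+\lambda a)$, where $f\in\cS(\gt g)^{\gt g}$.

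For $I\ne0$, the difficulty is to show that $\cF_a$ stays large enough on singular orbits. In \cite{VY} this is derived from Bolsinov's criterion \cite{B1} and Elashvili's conjecture, which says that $\ind\gt g_z=\rk\gt g$ for all $z\in\gt g$. The conjecture was proved for the classical algebras in \cite{Y} and checked by computer for the exceptional ones in \cite{dG}. The more uniform proof in \cite{CM} still needs a computer for some orbits. We know of no earlier proof of Theorem~\ref{main2} that avoids these results. We replace them, together with Bolsinov's criterion, by a direct proof of the following statement.

\begin{thm}\label{shift}
Let $\gt g$ be semisimple and let $a\in\gt g$ be any regular semisimple element. For every prime Poisson ideal $I\lhd\cS(\gt g)$, the image of $\cF_a$ in $\cS(\gt g)/I$ contains a complete family.
\end{thm}

The idea is as follows. Take two vectors $v_1,v_2$ tangent to a level set of $\cF_a$ at a generic point $x$. They are tangent to the orbit of $x+\lambda a$ for every $\lambda$. The value of the symplectic form of that orbit on $v_1,v_2$ turns out to be a regular function of $\lambda$, even where the dimension of the orbit drops. It vanishes at infinity and is therefore zero. Thus the level sets are isotropic, which bounds their dimension.

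To prove regularity, we choose a Borel subalgebra containing $x+\lambda a$ for generic $\lambda$ and pass to the limit in the flag variety. This device is borrowed from Ginzburg's proof \cite{G} of the Laumon--Faltings theorem on the global nilpotent cone. Related isotropy and dimension statements for Hitchin systems with poles appear in \cite{BKV,Su}. Lemma~\ref{form} is an explicit version of a known relation between the symplectic forms of the orbits and of the Grothendieck--Springer resolution, cf.\ \cite[Chapter~3]{CG}.

The reduction to the semisimple case follows the scheme of \cite{Sad,B2,VY}, with a commutative step and a Heisenberg step. We carry out both steps inside the field $\Quot(\cS(\gt g)/I)$, where they become linear algebra. Quotient varieties, Rosenlicht's theorem, Galois descent, and a separate treatment of non-algebraic Lie algebras are then unnecessary.

Section~\ref{sec-lin} reduces Theorem~\ref{main} to Theorem~\ref{main2}. Section~\ref{sec-appl} lists some consequences, which are not used later. Theorem~\ref{shift} is proved in Section~\ref{sec-ss}, and Theorem~\ref{main2} in Sections~\ref{sec-aux} and~\ref{sec-ind}.

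\section{Poisson algebras and coisotropic actions}\label{sec-lin}

Let $\cP$ be a Poisson domain of finite transcendence degree and set $\bL:=\Quot\cP$. The $\bL$-vector space $\Omega:=\Omega_{\bL/\fk}$ of K\"ahler differentials has dimension $\trdeg\cP$ and carries the skew-symmetric form $\pi(d\varphi,d\psi)=\{\varphi,\psi\}$. The associated map $\Omega\to\Omega^*$ sends $d\varphi$ to $\ad(\varphi)$ and has image $V(\cP)$. Hence $\rk\pi=\rk\cP$, and $l(\cP)$ is the common dimension of the maximal isotropic subspaces of $\Omega$.

For a subset $S\subset\bL$, let $D(S)\subset\Omega$ be the $\bL$-span of the differentials of its elements. In characteristic zero, elements of $\bL$ are algebraically independent if and only if their differentials are linearly independent. So for a Poisson subalgebra $\cA\subset\bL$, the space $D(\cA)$ and its form are obtained from $\Omega_{\Quot\cA/\fk}$ by extension of scalars. In particular, the maximal isotropic subspaces of $D(\cA)$ have dimension $l(\cA)$.

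\begin{lm}\label{cois}
If $\cA\subset\bL$ is a Poisson subalgebra with $D(\cA)^\perp\subset D(\cA)$, then $l(\cA)=l(\cP)$.
\end{lm}

\begin{proof}
A maximal isotropic subspace $\Lambda$ of $D(\cA)$ contains $D(\cA)^\perp$, the kernel of the restricted form. Therefore
$\Lambda^\perp\subset D(\cA)^{\perp\perp}=D(\cA)+\ker\pi=D(\cA)$,
and $\Lambda$ is maximal isotropic in $\Omega$ as well.
\end{proof}

\begin{prop}
Theorem~\ref{main2} implies Theorem~\ref{main}.
\end{prop}

\begin{proof}
Since $\cP$ is symplectic, $d\varphi\mapsto\ad(\varphi)$ identifies $(\Omega,\pi)$ with $(V(\cP),\omega)$. For a coisotropic action, Lemma~\ref{cois} then gives $l(\cP(\gt q))=l(\cP)=\frac12\rk\cP$. The domain $\cP(\gt q)$ is a Poisson quotient of $\cS(\gt q)$, so it contains a complete family. This family generates the required subalgebra.
\end{proof}

\section{Geometric consequences}\label{sec-appl}

Let a connected algebraic group $G$ act on an irreducible affine symplectic variety $M$ with moment map $\mu\colon M\to\gt g^*$. The derivations $\ad(\mu^*(\xi))$ with $\xi\in\gt g$ are the velocity fields of the action. If generic orbits are coisotropic, Theorem~\ref{main} therefore yields $\frac12\dim M$ independent commuting functions in the algebra $\mu^*(\cS(\gt g))$ of Noether integrals. We refer to \cite[Section~2]{VY} for applications to spherical varieties and Gelfand pairs.

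Theorem~\ref{shift} also gives information about individual orbits.

\begin{cl}
Let $\fk$ be algebraically closed, $\gt g$ semisimple with adjoint group $G$, and $z\in\gt g$.
\begin{itemize}
\item[(i)] For every regular semisimple $a$, the restriction of $\cF_a$ to $Gz$ contains $\frac12\dim Gz$ algebraically independent functions.
\item[(ii)] $\ind\gt g_z=\rk\gt g$.
\end{itemize}
\end{cl}

\begin{proof}
For (i), apply Theorem~\ref{shift} to the ideal of $\overline{Gz}$. The rank and the transcendence degree of the quotient both equal $\dim Gz$. Bolsinov's criterion (\cite{B1}, see also \cite[Section~2]{PY}) states that (ii) holds if and only if the conclusion of (i) holds for some regular $a$.
\end{proof}

Panyushev and Yakimova \cite{PY} proved (i) for regular and for semisimple $z$, allowing any regular $a$. Using Elashvili's conjecture, they also obtained it for all $z$ and generic $a$.

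\section{The semisimple case}\label{sec-ss}

Throughout this section, $\gt g\ne0$ is semisimple with Killing form $(\ ,\ )$. For an $\fk$-algebra $R$, set $\gt g(R):=\gt g\otimes_\fk R$. Let $G$ be the adjoint group of $\gt g(\overline\fk)$. Fix a Borel subgroup $B\subset G$, and set $\gt b:=\Lie B$ and $\gt u:=[\gt b,\gt b]$, so that $(\gt b,\gt u)=0$. We use four classical facts, valid over every algebraically closed field $\bK\supset\overline\fk$. See \cite{Bo} for the first three and \cite{K} for the last.

\begin{itemize}
\item[(A)] Each element of $\gt g(\bK)$ is $G(\bK)$-conjugate to an element of $\gt b(\bK)$.
\item[(B)] $G(\bK)=B(\bK)\,G(\overline\fk)\,B(\bK)$, by the Bruhat decomposition.
\item[(C)] The variety $G/B$ is projective, and $G\to G/B$ has sections locally in the Zariski topology.
\item[(D)] Each common level set of the invariants $\cS(\gt g)^{\gt g}$ in $\gt g(\bK)$ is a finite union of orbits.
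\end{itemize}

For $y\in\gt g(\bK)$, the space $[\gt g(\bK),y]$ carries the non-degenerate Kirillov--Kostant form
$$
\omega_y([\eta_1,y],[\eta_2,y]):=(y,[\eta_1,\eta_2])=(\eta_1,[\eta_2,y]).
$$

Let $\partial_1,\partial_2$ be two $\fk$-linear derivations of $\bK$, not necessarily commuting. Their common kernel $\bK_0$ is an algebraically closed subfield containing $\overline\fk$. They act coordinatewise on vectors and matrices. The equations of $G$ have coefficients in $\bK_0$, so each $g\in G(\bK)$ has logarithmic derivatives $\xi_i\in\gt g(\bK)$, defined by $\ad\xi_i=(\partial_ig)g^{-1}$. They lie in $\gt b(\bK)$ if $g\in B(\bK)$, and
\begin{equation}\label{leib}
\partial_i(gz)=[\xi_i,gz]+g\,\partial_iz\qquad\text{for all } z\in\gt g(\bK).
\end{equation}
Call $y\in\gt g(\bK)$ \emph{isospectral} if $f(y)\in\bK_0$ for all $f\in\cS(\gt g)^{\gt g}$.

\begin{lm}\label{form}
Let $y$ be isospectral. Then $\partial_1y,\partial_2y\in[\gt g(\bK),y]$. If $g\in G(\bK)$ satisfies $g^{-1}y\in\gt b(\bK)$ and has logarithmic derivatives $\xi_1,\xi_2$, then
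\begin{equation}\label{key}
\omega_y(\partial_1y,\partial_2y)=(\xi_1,\partial_2y)-(\xi_2,\partial_1y)-(y,[\xi_1,\xi_2]).
\end{equation}
\end{lm}

\begin{proof}
Say that $g$ is \emph{admissible} if $g^{-1}y\in\gt b(\bK)$, and denote the right-hand side of \eqref{key} by $\Phi(g)$.

The level set of the invariants through $y$ is defined over $\bK_0$. By (D) and (A) over $\bK_0$, it is covered by the orbits of finitely many points of $\gt b(\bK_0)$. This remains true over $\bK$, since surjectivity of a morphism is preserved by field extension. Hence $y=g_0b_0$ with $g_0\in G(\bK)$ and $b_0\in\gt b(\bK_0)$. For $g=g_0$, formula \eqref{leib} reads $\partial_iy=[\xi_i,y]$. This proves the first assertion and gives $\Phi(g_0)=(y,[\xi_1,\xi_2])=\omega_y(\partial_1y,\partial_2y)$. It remains to show that $\Phi$ takes the same value on all admissible elements.

Let $g$ be admissible and set $b:=g^{-1}y$. Regard the roots as linear functions on $\gt b/\gt u$. Their values at $b$ are eigenvalues of $\ad y$. These lie in $\bK_0$, because the coefficients of the characteristic polynomial are invariants. Thus all roots vanish on $\partial_ib$, that is, $\partial_ib\in\gt u(\bK)$. Now let $\beta\in B(\bK)$ have logarithmic derivatives $\zeta_i$. Those of $g\beta$ are $\xi_i+g\zeta_i$, so by \eqref{leib}
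\begin{align*}
\Phi(g\beta)-\Phi(g)
&=(g\zeta_1,\partial_2y-[\xi_2,y])-(g\zeta_2,\partial_1y-[\xi_1,y])-(y,[g\zeta_1,g\zeta_2])\\
&=(\zeta_1,\partial_2b)-(\zeta_2,\partial_1b)-(b,[\zeta_1,\zeta_2]).
\end{align*}
Each term in the last line pairs $\gt b$ with $\gt u$ and is zero.

Finally, let $g$ and $g'$ be admissible. By (B), $g'\beta'=g\beta w$ for some $\beta,\beta'\in B(\bK)$ and $w\in G(\overline\fk)$. As $\partial_iw=0$, the elements $g'\beta'$ and $g\beta$ have the same logarithmic derivatives. Therefore $\Phi(g')=\Phi(g'\beta')=\Phi(g\beta)=\Phi(g)$.
\end{proof}

The right-hand side of \eqref{key} has no denominators, and this allows us to pass to limits. Let $\bE:=\bigcup_m\bK((t^{1/m}))$ be the field of Puiseux series, which is algebraically closed. Set $R:=\bigcup_m\bK[[t^{1/m}]]$. Extend $\partial_1,\partial_2$ to $\bE$ coefficientwise. They preserve $R$ and commute with evaluation at $t=0$.

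\begin{lm}\label{limit}
Let $y\in\gt g(R)$ be isospectral as an element of $\gt g(\bE)$. Then $y_0:=y|_{t=0}$ is isospectral, the series $\omega_y(\partial_1y,\partial_2y)$ lies in $R$, and its value at $t=0$ is $\omega_{y_0}(\partial_1y_0,\partial_2y_0)$.
\end{lm}

\begin{proof}
Setting $t=0$ in $\partial_if(y)=0$ gives the first assertion. By (A), there is $g\in G(\bE)$ with $g^{-1}y\in\gt b(\bE)$. Since $R$ is a valuation ring and $G/B$ is projective, the point $gB$ is defined over $R$. Since $R$ is local, this point lifts to $G(R)$ by (C). So we may take $g\in G(R)$. Then $\xi_i\in\gt g(R)$, and the right-hand side of \eqref{key} lies in $R$. Moreover $g^{-1}y\in\gt b(R)$, so $g|_{t=0}$ is admissible for $y_0$. Evaluate \eqref{key} at $t=0$ and apply Lemma~\ref{form} to $y_0$ and $g|_{t=0}$.
\end{proof}

\begin{prop}\label{isotr}
Let $a\in\gt g$ be regular semisimple. Suppose that $x\in\gt g(\bK)$ satisfies $f(x+\lambda a)\in\bK_0[\lambda]$ for all $f\in\cS(\gt g)^{\gt g}$. Then the vectors $v_i:=\partial_ix$ lie in $[\gt g(\bK),x]$, and $\omega_x(v_1,v_2)=0$.
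\end{prop}

\begin{proof}
The element $x$ is isospectral, so the first assertion is part of Lemma~\ref{form}. Set $r:=\rk\gt g$ and $N:=\dim\gt g-r$, and write
$$
\det(T-\ad y)=T^r\sum_{j=0}^Nc_j(y)T^{N-j},\qquad
Q(y):=\sum_{j=0}^{N-1}c_j(y)(\ad y)^{N-1-j}.
$$
Here $c_j$ is a homogeneous invariant of degree $j$, and $c_N(y)\ne0$ exactly when $y$ is regular semisimple. For such $y$, the Cayley--Hamilton theorem applied on the image of $\ad y$ gives $c_N(y)v=[Q(y)v,y]$ for all $v$ in this image. Hence
\begin{equation}\label{CH}
\omega_y(v,v')=(Q(y)v,v')/c_N(y).
\end{equation}
Consider the rational function
$$
\phi(\lambda):=\frac{(Q(x+\lambda a)v_1,v_2)}{c_N(x+\lambda a)}\in\bK(\lambda).
$$
Its numerator has degree less than $N$. Its denominator has degree $N$, since $c_N(a)\neq0$, and belongs to $\bK_0[\lambda]$. Thus $\phi$ vanishes at infinity and can have poles only at points of $\bK_0$.

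Take $s\in\bK_0$ and set $y:=x+(s+t)a\in\gt g(R)$. This element of $\gt g(\bE)$ is isospectral and regular semisimple, and $\partial_iy=v_i$. By \eqref{CH}, $\phi(s+t)=\omega_y(\partial_1y,\partial_2y)$. Lemma~\ref{limit} now shows that $\phi$ is regular at $s$, with $\phi(s)=\omega_{x+sa}(v_1,v_2)$.

So $\phi$ has no poles and vanishes at infinity. Hence $\phi=0$, and $\omega_x(v_1,v_2)=\phi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift}]
We first recall why $\cF_a$ is Poisson-commutative \cite{MF}. Let $z\in\gt g$, and let $\xi,\eta$ be the gradients of two invariants at $z+\lambda a$ and $z+\mu a$, respectively. The bracket of the shifted invariants takes the value $(z,[\xi,\eta])$ at $z$. By invariance, $[\xi,z+\lambda a]=[\eta,z+\mu a]=0$. So $[\xi,\eta]$ is orthogonal to both $z+\lambda a$ and $z+\mu a$, and hence to $z$ if $\lambda\ne\mu$. Being polynomial in $\lambda$ and $\mu$, the bracket vanishes identically.

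Set $\cP:=\cS(\gt g)/I$, let $\cA\subset\cP$ be the image of $\cF_a$, and let $\bK$ be an algebraic closure of $\Quot\cP$. The homomorphism $\fk[\gt g]\to\cP\subset\bK$ is evaluation at a point $x\in\gt g(\bK)$. The differentials of the images of elements of $\gt g$ span $\Omega$, and the bracket of the images of $\xi,\eta\in\gt g$ is $(x,[\xi,\eta])$. Therefore $\rk\cP=\dim_\bK[\gt g(\bK),x]$.

Let $W$ be the $\bK$-vector space of derivations of $\bK$ that vanish on $\cA$. Its dimension is $\trdeg\cP-\trdeg\cA$. The linear map $W\to\gt g(\bK)$, $\partial\mapsto\partial x$, is injective, because the coordinates of $x$ generate $\cP$. For each invariant $f$ we have $f(x+\lambda a)\in\cA[\lambda]$. Hence Proposition~\ref{isotr} applies to any $\partial_1,\partial_2\in W$, and the image of $W$ is an isotropic subspace of the symplectic space $[\gt g(\bK),x]$. Consequently
$$
\trdeg\cP-\trdeg\cA\le\tfrac12\rk\cP,
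$$
that is, $\trdeg\cA\ge l(\cP)$.
\end{proof}

\section{Auxiliary results}\label{sec-aux}

Let $\cP$ be a Poisson domain over $\fk$. A \emph{generating Lie algebra} of $\cP$ is a finite-dimensional Lie subalgebra $\gt g\subset\cP$ such that $\fk\subset\gt g$ and $\gt g$ generates $\cP$ as an associative algebra. Fix such a $\gt g$ and keep the notation $\bL$, $\Omega$, $D$ of Section~\ref{sec-lin}. Note that $\Omega=D(\gt g)$. The two lemmas below are the two steps of Sadetov's reduction. All products and spans in them are taken inside $\bL$.

\begin{lm}\label{com}
Suppose that $\gt g$ has a commutative ideal $\gt h\supsetneq\fk$, and let $\wt\fk\subset\bL$ be the subfield generated by $\gt h$. Then there is a Poisson domain $\wt\cP$ over $\wt\fk$ with a generating Lie algebra $\wt{\gt g}$ such that $\dim_{\wt\fk}\wt{\gt g}<\dim_\fk\gt g$, and $\cP$ has a complete family whenever $\wt\cP$ has one over $\wt\fk$.
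\end{lm}

\begin{proof}
We have $\{\wt\fk,\wt\fk\}=0$ and $\{\gt g,\wt\fk\}\subset\wt\fk$, so the span $\wt\fk\gt g$ is closed under the bracket. Set
$$
\wt{\gt g}:=\{\varphi\in\wt\fk\gt g\mid\{\varphi,\gt h\}=0\}.
$$
This is a Lie algebra over $\wt\fk$ containing $\wt\fk$ in its centre. Since $\wt\fk\gt h=\wt\fk$, its dimension is at most $1+\dim\gt g/\gt h<\dim\gt g$. Let $\wt\cP\subset\bL$ be the $\wt\fk$-algebra generated by $\wt{\gt g}$.

We claim that $D(\gt h)^\perp\subset D(\wt\cP)$. Let $e_1,\dots,e_n$ be a basis of $\gt g$. An element $\sum u_i\,de_i$ with $u_i\in\bL$ lies in $D(\gt h)^\perp$ if and only if $\sum u_i\{e_i,\eta\}=0$ for all $\eta\in\gt h$. This linear system has coefficients in $\wt\fk$, so its solution space is spanned by solutions with all $u_i\in\wt\fk$. For such a solution, $\varphi:=\sum u_ie_i$ belongs to $\wt{\gt g}$, and
$$
\sum u_i\,de_i=d\varphi-\sum e_i\,du_i\in D(\wt\cP).
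$$
This proves the claim.

As $\gt h\subset\wt\cP$, we get $D(\wt\cP)^\perp\subset D(\gt h)^\perp\subset D(\wt\cP)$. By Lemma~\ref{cois}, $l(\wt\cP)=l(\cP)$ when $\wt\cP$ is regarded as an $\fk$-algebra. Passing to the ground field $\wt\fk$ leaves $V(\wt\cP)$ unchanged and lowers the transcendence degree by $k:=\trdeg_\fk\wt\fk$. So a complete family in $\wt\cP$ over $\wt\fk$ has $l(\cP)-k$ members. Multiplying them by a common denominator, which is a polynomial in elements of $\gt h$ and is central in $\wt\cP$, we may assume that they lie in $\cP$. Adding $k$ algebraically independent elements of $\gt h$ gives a complete family in $\cP$.
\end{proof}

\begin{lm}\label{heis}
Suppose that $\gt g$ has an ideal $\gt h\supsetneq\fk$ with centre $\fk$ such that $\{\gt h,\gt h\}\subset\fk$. Then there is a Poisson subalgebra $\wt\cP\subset\cP$ with a generating Lie algebra $\wt{\gt g}$ such that $\dim\wt{\gt g}<\dim\gt g$, and $\cP$ has a complete family whenever $\wt\cP$ has one.
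\end{lm}

\begin{proof}
The bracket is a symplectic form on $\gt h/\fk$. Choose a basis $1,p_1,\dots,p_m,q_1,\dots,q_m$ of $\gt h$ with $\{p_i,q_j\}=\delta_{ij}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$. The Gram matrix of the $dp_i,dq_i$ is invertible. Hence the $p_i,q_i$ are algebraically independent, and $D(\gt h)$ is a non-degenerate subspace of dimension $2m$.

Let $\gt h^2$ be the space of polynomials of degree at most $2$ in the $p_i,q_i$. Then $\gt g+\gt h^2$ is a Lie subalgebra of $\cP$ in which $\gt h$ is an ideal. Its action on $\gt h$ defines a homomorphism
$$
\rho\colon\gt g+\gt h^2\to\gt d,
$$
where $\gt d\cong\gt{sp}_{2m}\ltimes\fk^{2m}$ consists of the derivations of $\gt h$ that annihilate $1$. Set $\wt{\gt g}:=\ker\rho$. On $\gt h^2$ we have $\ad(p_i)=\partial/\partial q_i$ and $\ad(q_i)=-\partial/\partial p_i$, so $\wt{\gt g}\cap\gt h^2=\fk$. It follows that $\dim\wt{\gt g}\le1+\dim\gt g/\gt h<\dim\gt g$. It also follows that $\rho(\gt h^2)=\gt d$, because $\dim\gt h^2-1=2m^2+3m=\dim\gt d$. Thus $\gt g\subset\wt{\gt g}+\gt h^2$.

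Let $\wt\cP$ be generated by $\wt{\gt g}$. The last inclusion gives $\Omega=D(\wt\cP)+D(\gt h)$. This sum is orthogonal, and it is direct since $D(\gt h)$ is non-degenerate. Therefore $l(\cP)=l(\wt\cP)+m$, and adding $p_1,\dots,p_m$ to a complete family in $\wt\cP$ gives one in $\cP$.
\end{proof}

\section{Inductive argument}\label{sec-ind}

\begin{proof}[Proof of Theorem~\ref{main2}]
The image of $\fk\oplus\gt g$ in $\cS(\gt g)/I$ is a generating Lie algebra. So it suffices to find a complete family in every Poisson domain $\cP$ that has a generating Lie algebra, which we again denote by $\gt g$. We use induction on $\dim\gt g$, over all fields of characteristic zero simultaneously. If $\gt g=\fk$, then $\cP=\fk$ and the empty family is complete. Assume that $\gt g\ne\fk$.

$\bullet$ Suppose that $\gt g/\fk$ is semisimple. By Levi's theorem, $\gt g=\fk\oplus\gt s$ with a semisimple subalgebra $\gt s$, and $\cP$ is a prime Poisson quotient of $\cS(\gt s)$. Since $\fk$ is infinite, $\gt s$ contains a regular semisimple element. Theorem~\ref{shift} provides a complete family.

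$\bullet$ Otherwise $\gt g/\fk$ has a non-zero commutative ideal. Thus $\gt g$ has an ideal $\gt h\supsetneq\fk$ with $\{\gt h,\gt h\}\subset\fk$. The centre of $\gt h$ is a commutative ideal of $\gt g$ containing $\fk$. If this centre is larger than $\fk$, apply Lemma~\ref{com} to it. If it equals $\fk$, apply Lemma~\ref{heis} to $\gt h$. In both cases $\wt\cP$ has a complete family by the inductive hypothesis, and hence so does $\cP$.
\end{proof}

\end{document}
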